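# Classification and Regularity of Parity-Time Symmetric Solutions of the Complex KP Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all parity-time (PT) symmetric solutions of the complex KP equation that are Wronskians of exponential polynomials, allowing complex and repeated wave numbers. They correspond to a real polynomial $F$ of degree $2N$ together with a point of the unitary group $U(N)$. The known solitons from the totally non-negative orthogonal Grassmannian form a subfamily of positive codimension when $N\ge3$. We construct non-singular PT-symmetric solutions for every pattern of coinciding real wave numbers, and bounded ones unless some real root of $F$ has odd multiplicity greater than one. Finally, the solutions that are non-singular under all KP flows fill an open subset of $U(N)$ if and only if $F$ has at least $2N-1$ distinct real roots, or $N\le 2$ and $F$ has no real root.

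Keywords: PT symmetry, complex KP equation, Lagrangian Grassmannian, degenerate solitons

2020 Mathematics Subject Classification: 37K40; 35Q53; 14M15

## 1 Introduction

In the paraxial approximation, light in a medium with gain and loss obeys a Schrödinger equation with a complex potential $u$. Gain and loss are balanced when $\overline{u(-x,-y)}=u(x,y)$. Such PT-symmetric operators can have real spectrum [2], and they have been studied intensively in nonlinear optics [15].

Integrable equations supply explicit potentials of this kind. We consider the KP-II equation
$$(-4u_t+u_{xxx}+6uu_x)_x+3u_{yy}=0 \tag{1}$$
for a complex function of real variables. A solution is *PT-symmetric* if
$$\overline{u(-x,-y,-t)}=u(x,y,t). \tag{2}$$

For the KdV reduction, Cen and Fring [4] studied such solitons. Correa and Fring [7] regularized degenerate two- and three-solitons by imaginary shifts; see also [3]. For real solutions of (1) with distinct real wave numbers, regularity is governed by total non-negativity [13]. Chang [6] combined this theory with self-dual $\tau$-functions [5] and the totally non-negative orthogonal Grassmannian [9]. He showed that each point of that Grassmannian, with suitable phases, gives a PT-symmetric soliton. His condition is only sufficient, and he left the case of coinciding wave numbers open.

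We replace it by a necessary and sufficient condition, valid for arbitrary wave numbers and multiplicities (Theorem 3.1). We then construct non-singular solutions for every pattern of coinciding real wave numbers (Theorem 4.2). Lastly, we find all spectra for which the solutions that are regular under the whole KP hierarchy form a family of full dimension (Theorem 4.3).

Several ingredients are known. Wronskians with arbitrary Jordan structure belong to the Sato–Segal–Wilson theory [1, 17], and Lemma 2.1 is the usual duality [5, 17]. The recovery of a real soliton from its contour plots is treated in [14]. Condition (2) says that $-u(ix,iy,-it)$ is a real solution of KP-I, so our Hermitian condition is an analogue of the KP-I reality condition for finite-gap solutions [8]. This substitution does not preserve regularity.

Section 2 sets up the solutions and shows that they determine their spectral data. Section 3 contains the classification, Section 4 treats regularity, and Section 5 lists what remains open.

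## 2 Complex KP Equation

In this section we describe the Wronskian solutions in a way that does not separate simple from multiple wave numbers.

Let $F(k)$ be a monic polynomial of degree $M$, and let $R=R_F=\mathbb C[k]/(F)$. An element of $R$ is a collection of Taylor jets at the roots of $F$. It is a unit if it vanishes at no root. The form
$$\langle a,b\rangle=\frac1{2\pi i}\oint\frac{a(k)b(k)}{F(k)}\,dk,$$
taken around all the roots, is non-degenerate. If $K_d\subset R$ denotes the polynomials of degree less than $d$, then $K_d^\perp=K_{M-d}$.

Put $\eta=kx+k^2y+k^3t$. The functions $f_a=\langle a,e^\eta\rangle$, $a\in R$, are exactly the solutions of
$$F(\partial_x)f=0,\qquad f_y=f_{xx},\qquad f_t=f_{xxx}.$$
For a subspace $A\subset R$ with basis $a_1,\dots,a_N$, define
$$\tau_A(g)=\det\big[\langle ga_i,k^{j-1}\rangle\big]_{i,j=1}^N,\qquad g\in R .$$
Then $\tau_A(e^\eta)=\mathrm{Wr}(f_{a_1},\dots,f_{a_N})$, and $u_A=2\partial_x^2\ln\tau_A(e^\eta)$ solves (1) [11]. Every Wronskian solution with exponential-polynomial entries arises in this way. For a unit $g$,
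$$\tau_A(g)=0\iff gA\cap K_{M-N}\neq0. \tag{3}$$

Let $V_A=\{f_a(\cdot,0,0):a\in A\}$. We call $(F,A)$ *irreducible* if $V_A$ contains no pure exponential $e^{cx}$ and is annihilated by no proper divisor of $F(\partial_x)$. Equivalently, for no root $c$ does $F/(k-c)$ lie in $A$ or in $A^\perp$. Every solution has an irreducible presentation, because
$$\mathrm{Wr}(e^{\eta(c)},f_2,\dots,f_N)=e^{\eta(c)}\,\mathrm{Wr}\big((\partial_x-c)f_2,\dots,(\partial_x-c)f_N\big).$$

**Lemma 2.1.** *For units $g$ we have $\tau_A(g)=C\det(g)\,\tau_{A^\perp}(g^{-1})$, where $C\ne0$ is a constant and $\det(g)$ is the determinant of multiplication by $g$. Hence $u_{A^\perp}(x,y,t)=u_A(-x,-y,-t)$.*

*Proof.* Up to non-zero constants, in $\Lambda^MR\cong\mathbb C$,
$$\tau_A(g)=ga_1\wedge\dots\wedge ga_N\wedge1\wedge\dots\wedge k^{M-N-1}=\det(g)\;a_1\wedge\dots\wedge a_N\wedge g^{-1}\wedge\dots\wedge g^{-1}k^{M-N-1}.$$
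The last wedge product is the determinant of the pairings of the $g^{-1}k^{j-1}$ with a basis of $A^\perp$. Finally, $\ln\det(e^\eta)$ is linear in $x,y,t$. ∎

The next statement needs no genericity assumption on the wave numbers.

**Proposition 2.2.** *If $(F,A)$ and $(\tilde F,\tilde A)$ are irreducible and $u_A=u_{\tilde A}$ at $t=0$, then $F=\tilde F$ and $A=\tilde A$.*

*Proof.* Put $t=0$ and let $x,y$ be complex. Let $W$ be the monic differential operator in $x$ of order $N$ that annihilates all $f_a$, $a\in A$. The operator $W_y+W\partial_x^2-(\partial_x^2+u_A)W$ has order less than $N$ and annihilates the same functions, so it is zero. Thus $\Psi=We^{\lambda x+\lambda^2y}$ solves $\Psi_y=\Psi_{xx}+u_A\Psi$.

Choose $\rho\in\mathbb C$ such that the numbers $\mathrm{Re}(\rho c)$ are distinct for distinct roots $c$ of $F\tilde F$, and order the roots by these numbers. For fixed $y$, elimination gives a basis of $\{f_a:a\in A\}$ of the form
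$$e^{cx}q(x)+\text{terms belonging to lower roots}.$$
For each $c$, the polynomials $q$ form a basis of a space $Q_c$. Its dimension $n_c$ does not depend on $y$.

Translate $x$ by $s\rho$ and let $s\to+\infty$. The translates of $Q_c$ form a rational curve in a Grassmannian, so they have a limit. The limit is translation invariant, hence is the space of polynomials of degree less than $n_c$. A convergent basis is obtained with coefficients rational in $s$, so the exponentially smaller terms disappear. The translates of $\{f_a\}$ therefore converge to $\ker G(\partial_x)$, where $G=\prod_c(k-c)^{n_c}$. The Wronskian of this space has no zero, so the coefficients of $W$ at $x=s\rho$ tend to those of $G(\partial_x)$.

Expand $We^{\lambda x}=G(\lambda)e^{\lambda x}\sum_{j\ge0}\chi_j\lambda^{-j}$ at $\lambda=\infty$. Then $\chi_0=1$, and for $j\geq0$
$$2\partial_x\chi_{j+1}=(\partial_y-\partial_x^2-u_A)\chi_j,\qquad \lim_{s\to+\infty}\chi_{j+1}(s\rho,y)=0 .$$
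These conditions determine all $\chi_j$ from $u_A$. Hence $W\tilde G(\partial_x)=\tilde WG(\partial_x)$. Comparing kernels at $y=0$ gives
$$\tilde G(\partial_x)^{-1}V_A=G(\partial_x)^{-1}V_{\tilde A}.$$
Since $V_A$ contains no exponential, it has no non-zero $\partial_x$-invariant subspace. So the largest $\partial_x$-invariant subspace of the left side is $\ker\tilde G(\partial_x)$. For the right side it is $\ker G(\partial_x)$. Thus $G=\tilde G$ and $V_A=V_{\tilde A}$. The minimal annihilator of this space is $F=\tilde F$. ∎

## 3 PT Symmetry and the Hermitian Lagrangian Grassmannian

In this section we classify the PT-symmetric solutions and compare them with those of [6]. A bar on a polynomial conjugates its coefficients.

Let $F$ be real of degree $2N$. Then $[a,b]=\langle a,\bar b\rangle$ is a non-degenerate Hermitian form on $R$. It vanishes on $K_N$, so it has signature $(N,N)$. Let $\mathcal L_F$ be the set of *Lagrangian* subspaces, that is, $N$-dimensional subspaces on which the form vanishes. In a basis where the form is $\mathrm{diag}(I,-I)$, these are the graphs of unitary matrices. So $\mathcal L_F\cong U(N)$, and every non-empty open subset of $\mathcal L_F$ is Zariski dense in the complex Grassmannian.

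A Lagrangian satisfies $A^\perp=\bar A$. It is therefore irreducible exactly when its elements have no common zero among the roots of $F$. This holds on a dense open subset of $\mathcal L_F$, and in particular whenever $A$ contains a unit.

**Theorem 3.1.** *For an irreducible pair $(F,A)$ with $\dim A=N\ge1$, the following are equivalent.*

1. *$u_A$ is PT-symmetric.*
2. *Condition (2) holds at $t=0$.*
3. *$F$ is real, $\deg F=2N$, and $A\in\mathcal L_F$.*

*Different irreducible pairs give different solutions.*

*Proof.* Complex conjugation replaces $(F,A)$ by $(\bar F,\bar A)$. By Lemma 2.1, the left side of (2) is the solution of the pair $(\bar F,\bar A^\perp)$, which is again irreducible. By Proposition 2.2, each of the first two statements is equivalent to $F=\bar F$ and $A=\bar A^\perp$. This is the third statement. The last claim is Proposition 2.2. ∎

For example, let the roots $k_1<\dots<k_{2N}$ be real and simple, and write
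$$f_i=\sum_{j=1}^{2N}c_{ij}\hat E_j,\qquad \hat E_j=|F'(k_j)|^{-1/2}e^{\eta(k_j)} .$$
Since $\operatorname{sgn}F'(k_j)=(-1)^j$, the matrix $C=(c_{ij})$ is Lagrangian exactly when
$$CD\bar C^{T}=0,\qquad D=\mathrm{diag}(-1,1,\dots,-1,1).$$
So the PT-symmetric solitons are given by
$$f_i=\hat E_{2i-1}+\sum_{j=1}^NU_{ij}\hat E_{2j},\qquad U\in U(N). \tag{4}$$

The solutions of [6] have $C=C_0\,\mathrm{diag}(e^{i\theta_j})$, where $C_0$ is real, totally non-negative and satisfies $C_0DC_0^T=0$. (Our weights reproduce the $\tau$-function (25) of [6]; the sign in formula (23) there should be reversed.) That family has dimension at most $\binom N2+2N-1$, whereas (4) has dimension $N^2$. The difference is $\binom{N-1}2$. Theorem 4.3 will show that the additional parameters also occur among bounded solutions.

## 4 Non-singular PT-Symmetric Solutions

In this section $F$ is real. Let $R_{\mathbb R}$ be the space of real elements of $R$, and let $\mathcal G=\exp R_{\mathbb R}$. This group consists of the real units that are positive at the real roots. Its closure $\mathrm{cl}\,\mathcal G$ consists of the real elements that are non-negative there.

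We call $A$ *regular* if $\tau_A$ has no zero on $\mathcal G$. The elements of $\mathcal G$ are the functions $\exp\sum_{j<M}t_jk^j$ with real $t_j$. So regularity means that the solution is non-singular for all real times of the KP hierarchy. It implies that $u_A$ is smooth on $\mathbb R^3$, and for $M\le4$ the two properties are equivalent.

For simple real roots, any term of the Binet–Cauchy expansion of $\tau_A(g)$ can be made dominant. Hence a real $A$ is regular exactly when it is totally non-negative. By Proposition 2.2, an irreducible solution is real only if $A$ is real. Thus the real, regular, PT-symmetric solitons are precisely those of [6] with all $\theta_j=0$.

### 4.1 Existence

We start with a sign-variation argument of Gantmacher–Krein type [10].

**Lemma 4.1.** *Let $F_0$ have degree $2n$ and simple real roots $k_j$. Define $\sigma\in R_{F_0}$ by $\sigma(k_j)=\operatorname{sgn}F_0'(k_j)$. Then $\sigma K_n$ is a real Lagrangian, and the closure of $\mathcal G\sigma K_n=\{g\sigma p:g\in\mathcal G,\ p\in K_n\}$ meets $K_n$ only in $0$.*

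*Proof.* The first claim follows from $\sigma^2=1$. Let $p\in K_n$ lie in the closure. Taking real and imaginary parts, we may assume that $p$ is real. The non-zero values of $\sigma p$ change sign at most $n-1$ times along the roots, because this condition is closed and holds for the real elements of $\mathcal G\sigma K_n$. So there is a real $r\in K_n$, non-zero at every root, with $r\sigma p\ge0$ at every root. Then
$$0=\langle p,r\rangle=\sum_j\frac{(r\sigma p)(k_j)}{|F_0'(k_j)|}$$
gives $p=0$. ∎

**Theorem 4.2.** *Let $F$ be real of degree $2N\geq2$.*

*(a) If every non-real root has even multiplicity, in particular if all roots are real, then $\mathcal L_F$ contains an irreducible regular point.*

*(b) If every real root of odd multiplicity is simple, then $\mathcal L_F$ contains an irreducible regular point whose solution is bounded on $\mathbb R^3$.*

*Proof of (a).* Write $F=F_0S^2$, where $S$ is real and $F_0$ has degree $2n$ and simple real roots. Put
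$$B=\{Sa:\ (a\bmod F_0)\in\sigma K_n\}\subset R .$$
This real subspace has dimension $N$. It is Lagrangian because $\langle Sa,Sb\rangle_F=\langle a,b\rangle_{F_0}$. If $p\in K_N\cap gB$ with $g\in\mathcal G$, then $S$ divides $p$, and modulo $F_0$ the quotient lies in $K_n\cap\mathcal G\sigma K_n=0$. So $B$ is regular by (3).

In particular $1\notin B=B^\perp$. Choose a real basis $b_1,\dots,b_N$ of $B$ with $\langle1,b_j\rangle=0$ for $j<N$, and put
$$A=\mathrm{span}(b_1,\dots,b_{N-1},\,1+ib_N).$$
This rank-one change is a binary Darboux transformation [16] with an imaginary constant. Since
$$[1+ib_N,1+ib_N]=\langle1,1\rangle+\langle b_N,b_N\rangle=0,$$
the space $A$ is Lagrangian. On $\mathcal G$ we have $\mathrm{Im}\,\tau_A=\tau_B\neq0$, so $A$ is regular. The element $b_N$ is real at the real roots and vanishes at the others. Hence $1+ib_N$ is a unit and $A$ is irreducible. ∎

*Proof of (b).* Let $F_0$, of degree $2n$, carry the simple real roots. The other roots are real numbers $\kappa$ of even multiplicity $2m$, and pairs $c,\bar c$ of multiplicity $m$, where $m$ depends on the root. Put $m_1=\lceil m/2\rceil$, $m_2=\lfloor m/2\rfloor$ and
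$$\Pi=\prod_\kappa(k-\kappa)^m\prod_{\{c,\bar c\}}(k-c)^{m_1}(k-\bar c)^{m_2}.$$
Then $F=F_0\Pi\bar\Pi$ and $\deg\Pi=N-n$.

The space $R$ is an orthogonal sum, with one summand for $F_0$, one for each $\kappa$ and one for each pair. For $\delta>0$ we choose in each summand a Lagrangian containing a unit. Their sum $A^\delta$ is then an irreducible Lagrangian. The choices will force a polynomial in $K_N\cap\mathcal GA^\delta$ to be nearly divisible by $\Pi$ when $\delta$ is small.

We write $[\omega^j]$ for a Taylor coefficient, and $|P|^2$ for the series equal to $|P(\omega)|^2$ at real $\omega$. The polynomials $\phi_l(\omega)=\sum_{r=0}^{l-1}\omega^r/(l-r)$ satisfy
$$[\omega^{l-1}]\,(\phi_l\,q)=\int_0^1q(\omega)\,d\omega\qquad\text{if }\deg q<l. \tag{5}$$

*The simple real roots.* Take $\Pi\sigma K_n$. It is Lagrangian because $F'(k_j)=F_0'(k_j)|\Pi(k_j)|^2$.

*A multiple real root.* Put $k=\kappa+i\delta\omega$. Write $F=\pm(k-\kappa)^{2m}w^2$ near $\kappa$, where $w$ is a real series in $k-\kappa$. Let $H(\omega)$ be the odd part of $-\frac12\ln\phi_{2m}(\omega)$. As a series in $k-\kappa$, $H$ has imaginary coefficients. Hence
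$$we^H\cdot\{\text{even polynomials in }k-\kappa\}$$
is Lagrangian, and we take this space.

For every real series $g$ in $k-\kappa$, the series $|g(\kappa+i\delta\omega)|^2$ is even in $\omega$. So is $\phi_{2m}e^{2H}$. Therefore, if $p\in\mathcal GA^\delta$ and $P(\omega)=p(\kappa+i\delta\omega)$, then
$$[\omega^{2m-1}]\,\big(\phi_{2m}|P|^2\big)=0. \tag{6}$$

*A conjugate pair.* Put $k=c+\delta\omega$ and $k=\bar c+\delta\omega$. An element of this summand is a pair $(a_1,a_2)$ of series modulo $\omega^m$, and the real elements are the pairs $(g_1,\bar g_1)$. The Hermitian form is $[\omega^{m-1}](wa_1\bar b_2+\bar wa_2\bar b_1)$ for some unit $w$. Take the graph $a_1=\gamma a_2$, where
$$\gamma=i\,\delta^{m_1-m_2}\,\bar w\left(\frac{2-\phi_m}{\phi_m|w|^2}\right)^{1/2}.$$
The radicand is real with positive constant term. So $w\gamma$ is imaginary and the graph is Lagrangian. If $p\in\mathcal GA^\delta$, then $P_1=p(c+\delta\omega)$ and $P_2=p(\bar c+\delta\omega)$ satisfy $|P_1|^2\equiv|\gamma|^2|P_2|^2$. That is,
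$$\delta^{-2m_1}\phi_m|P_1|^2+\delta^{-2m_2}(\phi_m-2)|P_2|^2\equiv0\pmod{\omega^m}. \tag{7}$$

We claim that, for small $\delta$, the closure of $\mathcal GA^\delta$ meets $K_N$ only in $0$. Suppose not. Then there are $\delta\to0$ and polynomials $p_\delta\in K_N$ in these closures with $p_\delta\to p\ne0$. Conditions (6) and (7) are closed, so they hold for $p_\delta$.

At each root of $\Pi\bar\Pi$, form the rescaled polynomial $P$ from $p_\delta$. Pass to a subsequence along which each $P/\|P\|$ has a limit $\hat P$. Let $d$ be the order of vanishing of $p$ at the root. The coefficient of $\omega^j$ in $P$ is $O(\delta^j)$, and for $j=d$ it has exactly this order. Hence, with a constant $C>0$,
$$\|P\|\ge C\delta^d,\qquad \deg\hat P\le d,\qquad \|P\|=O(\delta^{\deg\hat P}). \tag{8}$$

At a real root $\kappa$, (6) holds for $\hat P$. By (5) this forces $\deg\hat P\ge m$, so $d\ge m$.

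At a conjugate pair, suppose that $\deg\hat P_1<m_1$ and $\deg\hat P_2<m_2$. Then $\deg|\hat P_1|^2\le m-1$ and $\deg|\hat P_2|^2\le m-2$. By (5), both terms of (7) have a positive coefficient of $\omega^{m-1}$ for small $\delta$, which is impossible. So $d_i\ge\deg\hat P_i\ge m_i$ for one index $i$; let $j$ be the other index. By (8), the $i$-th term of (7) is bounded. Hence $\delta^{-2m_j}|P_j|^2$ is bounded modulo $\omega^m$. If $d_j<m_j$, then $|\hat P_j|^2$ is a non-zero polynomial of degree less than $m$. By (8), the bounded quantity would then have norm at least a constant times $\delta^{2d_j-2m_j}$, which tends to infinity. Thus $d_1\ge m_1$ and $d_2\ge m_2$.

It follows that $\Pi$ divides $p$, and $p/\Pi$ is a non-zero polynomial of degree less than $n$. For $n=0$ this is absurd. For $n>0$, its class modulo $F_0$ lies in the closure of $\mathcal G\sigma K_n$, contrary to Lemma 4.1. The claim is proved.

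Fix such a $\delta$. The closure of $\{gA^\delta:g\in\mathcal G\}$ in the Grassmannian is compact, and all its points $A'$ satisfy $A'\cap K_N=0$. So $A^\delta$ is regular, and $A'\mapsto u_{A'}(0,0,0)$ is continuous on this compact set. Its value at $e^\eta A^\delta$ is $u_{A^\delta}(x,y,t)$. Hence the solution is bounded. ∎

Part (b) fails without its hypothesis. Let $F=k^3(k-1)$, and let $A\in\mathcal L_F$ be irreducible. Then $A$ contains a non-zero element $a=(k-1)(q_0+q_1k+q_2k^2)$, and
$$f_a=q_0(x^2/2+y)+q_1x+q_2.$$
If $q_0=0$, then $0=[a,a]=-|q_1|^2$, so $f_a$ is constant, contrary to irreducibility. Hence $q_0\ne0$. As $t\to+\infty$, the solution tends to $2\partial_x^2\ln h$, where $h$ is proportional to $f_a-\partial_xf_a$, say $h=x^2/2+y+\alpha x+\beta$. Either $h$ has a real zero, or $\mathrm{Im}\,h$ is a non-zero constant and $\partial_x^2\ln h$ grows like $x^2$ along the parabola $\mathrm{Re}\,h=0$. So this $F$ carries non-singular irreducible PT-symmetric solutions, but no bounded one.

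### 4.2 Families of full dimension

**Theorem 4.3.** *Let $F$ be real of degree $2N\ge2$. The set of regular points of $\mathcal L_F$ has non-empty interior if and only if*

*(i) $F$ has at least $2N-1$ distinct real roots, or*

*(ii) $N\le2$ and $F$ has no real root.*

*In these cases a non-empty open subset of $\mathcal L_F$ gives bounded solutions. In all other cases the regular points form a semialgebraic set of dimension less than $N^2$.*

*Proof of sufficiency, case (i).* All roots are real and at most one is double. Suppose that $F=(k-\kappa)^2F_0$. If there is no double root, omit the terms involving $\kappa$ and $z$ below.

Let $\varepsilon=\operatorname{sgn}F_0(\kappa)$. Define $\nu\in R$ by $\nu(k_j)=\operatorname{sgn}F'(k_j)$ at the simple roots, and by $\nu\equiv\varepsilon(k-\kappa-i)$ modulo $(k-\kappa)^2$. Then $\nu\bar\nu=1$, so $A=\nu K_N$ is Lagrangian.

For $g\in\mathcal G$, put $z_j=g(k_j)/|F'(k_j)|$, and write $\varepsilon g/F_0\equiv z(1+s(k-\kappa))$ modulo $(k-\kappa)^2$. Here $z_j,z>0$ and $s\in\mathbb R$. We have
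$$\langle g\nu p,q\rangle=\sum_jz_j\,p(k_j)q(k_j)+z\big[(1-is)pq-i(pq)'\big](\kappa).$$
The last term is a bilinear form in values and derivatives at $\kappa$, with determinant $z^2$. The Binet–Cauchy formula gives
$$\tau_A(g)=\sum_{|I|=N}\alpha_Iz^I+z\sum_{|I|=N-1}\alpha_I(1-ir_I-is)z^I+z^2\sum_{|I|=N-2}\alpha_Iz^I .$$
Here $I$ runs over sets of simple roots, $z^I=\prod_{j\in I}z_j$, and the $r_I$ are real. Each $\alpha_I>0$ is the square of a possibly confluent Vandermonde determinant.

For any other $A'$, the function $\tau_{A'}$ is a combination of the same monomials $z^I$, $zz^I$, $szz^I$, $z^2z^I$. So are the $x$-derivatives of $\tau_{A'}(ge^{kx})$ at $x=0$. There is $\epsilon>0$ with the following property for all $A'$ near $A$. The coefficients of $\tau_{A'}$ are non-zero, those of the monomials without $s$ have arguments in $(-\pi/2+2\epsilon,\pi/2-2\epsilon)$, and the others have arguments within $\epsilon$ of $-\pi/2$.

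For either sign of $s$, all terms of $\tau_{A'}(g)$ then lie in a sector of opening $\pi-\epsilon$. Hence $|\tau_{A'}|$ is at least a constant times the sum of the absolute values of the monomials. So $A'$ is regular and $u_{A'}$ is bounded.

*Proof of sufficiency, case (ii).* The polynomial $\tau_A$ is homogeneous of degree $N$. It suffices to find $A\in\mathcal L_F$ such that $\tau_A$ has no zero on $R_{\mathbb R}\setminus\{0\}$. This condition is open, and it gives $|\tau_A(g)|\ge C\|g\|^N$, hence boundedness.

For $N=1$ and a root $c$, take $A=\mathbb C(k-c)$. Then $\tau_A(g)=g(\bar c)$.

For $N=2$, let $c,d$ be the roots in the upper half-plane. Put $v=\mathrm{Im}\,c$ and $E_c=e^{\eta(c)}$, and similarly for the other roots. If $c\ne d$, take
$$f_1=E_c-\bar\beta E_{\bar d},\qquad f_2=E_{\bar c}+\beta E_d,\qquad \beta=\frac{i\lambda}{c-d},\qquad\lambda=|c-d|\sqrt{\frac{v}{\mathrm{Im}\,d}}\,.$$
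Then
$$\frac{\mathrm{Wr}(f_1,f_2)}{-2iv}=|E_c|^2+|E_d|^2+\frac{i\lambda}v\,\mathrm{Im}(E_cE_d). \tag{9}$$
If $c=d$, put $T=x+2cy+3c^2t$, choose $\lambda>1/(2v)$, and take
$$f_1=\Big(T+\frac i{2v}\Big)E_c+i\lambda E_{\bar c},\qquad f_2=\Big(\bar T-\frac i{2v}\Big)E_{\bar c}+i\lambda E_c .$$
Then
$$\frac{\mathrm{Wr}(f_1,f_2)}{-2iv}=|TE_c|^2+\Big(\lambda^2-\frac1{4v^2}\Big)|E_c|^2+\frac{i\lambda}v\,\mathrm{Im}(E_c^2). \tag{10}$$

Both pairs are irreducible. After division by $|E_cE_d|$, which does not change $u$, both right sides are invariant under (2). So both subspaces are Lagrangian by Theorem 3.1. For general real $g$, replace $E_c$, $E_d$, $TE_c$ by $g(c)$, $g(d)$, $g'(c)$. The real parts of (9) and (10) then become positive definite quadratic forms on $R_{\mathbb R}$.

*Proof of necessity.* For this part, allow real $F$ of any degree and subspaces of any dimension $n$. Call $A$ *stable* if, for some $\epsilon>0$, the function $\tau_A(e^h)$ has no zero in the tube $\{h\in R:\|\mathrm{Im}\,h\|<\epsilon\}$. Say that $F$ has *type* $(n,n')$, where $n+n'=\deg F$, if the stable points are Zariski dense in the Grassmannian of $n$-dimensional subspaces of $R$.

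Multiplication by $e^{ih}$ with real $h$ preserves $\mathcal L_F$. So interior points of the regular set are stable, and if there are any, $F$ has type $(N,N)$. We use the following fact.

**(H)** If $A$ is stable, $g_0\in\mathrm{cl}\,\mathcal G$ and $\dim g_0A=n$, then $\tau_A(g_0e^h)$ has no zero in the tube.

Indeed, this function is a locally uniform limit of zero-free holomorphic functions on a connected set. It is not identically zero, since at $h=kx$ it is a Wronskian of linearly independent functions. Hurwitz's theorem gives (H).

*Reduction of the type.* By Lemma 2.1, type $(n,n')$ implies type $(n',n)$. Next let $F$ have type $(n,n')$, and let $F=SF_1$ with $S$ real and $\deg S\le n'$. Choose a real unit $\varsigma$ with $g_0=\varsigma S\in\mathrm{cl}\,\mathcal G$, and let $A_1$ be the image of $\varsigma A$ in $R_{F_1}$.

For $A$ in a non-empty Zariski open set, $\dim A_1=\dim g_0A=n$ and $\tau_A(g_0e^h)=\tau_{A_1}(e^h)$. By (H), $A_1$ is stable when $A$ is. The map $A\mapsto A_1$ is a surjective morphism from that open set, so it preserves Zariski density. Hence $F_1$ has type $(n,n'-\deg S)$. In summary, removing a real factor of $F$ lowers whichever entry of the type we choose by the degree of that factor.

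*Three impossible types.*

(α) Type $(1,n')$ with $n'\ge2$, where $F$ has at most one distinct real root. A generic $A$ is spanned by a unit. The real-linear map $\tau_A:R_{\mathbb R}\to\mathbb C$ kills some $g_0\neq0$, and one of $\pm g_0$ lies in $\mathrm{cl}\,\mathcal G$. By (H), $A$ is not stable.

(β) Type $(2,4)$, where $F$ has no real root. Here $\mathrm{cl}\,\mathcal G=R_{\mathbb R}\cong\mathbb R^6$. The conditions $\langle g_0a_1,1\rangle=\langle g_0a_2,1\rangle=0$ are four real linear equations. So they have a real solution $g_0\ne0$, and $\tau_A(g_0)=0$. The annihilator of $g_0$ is generated by a non-constant real divisor of $F$, so it has codimension at least $2$. There are finitely many such ideals, and a generic $A$ meets each of them trivially. Then $\dim g_0A=2$, and by (H), $A$ is not stable.

(γ) Type $(2,2)$, where $F=(k-\kappa_1)^2(k-\kappa_2)^2$ with real $\kappa_1\ne\kappa_2$. Let $g$ have the jets $s(k-\kappa_1)$ at $\kappa_1$ and $z(1+r(k-\kappa_2))$ at $\kappa_2$. Then
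$$\tau_A(g)=\beta z^2+sz(\alpha+\gamma r).$$
Here $\beta$ is a non-zero multiple of $(a_1a_2'-a_1'a_2)(\kappa_2)$, and $\gamma$ is a non-zero multiple of $a_1(\kappa_1)a_2(\kappa_2)-a_1(\kappa_2)a_2(\kappa_1)$. For generic $A$ we have $\beta\gamma\neq0$, and then $\dim gA=2$ whenever $z\ne0$.

If such an $A$ were stable, (H) would exclude zeros with $s$ real, $z=e^{i\theta}$, and $\theta$ and $\mathrm{Im}\,r$ small. Choose small $\theta$ and $\mathrm{Im}\,r$ such that $\beta z/\gamma$ and $\alpha/\gamma+r$ are not real. In the equation
$$\beta z/\gamma+s(\alpha/\gamma+r)=0,$$
the imaginary part determines a real $s\ne0$, and the real part then determines $\mathrm{Re}\,r$. So a zero exists, and $A$ is not stable.

*Conclusion.* Suppose that $F$ has type $(N,N)$ and satisfies neither (i) nor (ii). Then $N\ge2$, and one of the following cases occurs.

- $F$ has no real root and $N\ge3$. Removing quadratic factors leads to type $(1,3)$ for odd $N$ and to type $(2,4)$ for even $N$. This contradicts (α) or (β).
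- $F$ has both a real and a non-real root, or it has a real root of multiplicity at least three. Then $F$ has a real cubic factor $F_1$ with exactly one distinct real root. The quotient $F/F_1$ has odd degree $2N-3$, so it splits into real factors of degrees $N-1$ and $N-2$. Thus $F_1$ has type $(1,2)$, which contradicts (α).
- All roots are real and two of them are double. Removing the other roots leads to (γ).

Finally, $\mathcal G$ is semialgebraic, so the regular set is semialgebraic by the Tarski–Seidenberg theorem [12]. If its interior is empty, its dimension is less than $N^2$. ∎

## 5 Concluding Remarks

The PT-symmetric Wronskian solutions with spectral polynomial $F$ are parametrized by a dense open subset of $U(N)$. For distinct real wave numbers, an $N^2$-parameter family of them is bounded. This remains true when one pair of wave numbers merges. After any further merging, regular solutions still exist, but they no longer form a family of full dimension.

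Three questions remain. First, Theorem 4.2 does not decide existence when $F$ has both a non-real root of odd multiplicity and a real root of odd multiplicity at least three. Second, the necessity part of Theorem 4.3 concerns all flows of the hierarchy. For $N\le2$ this is the same as non-singularity in $(x,y,t)$, but for $N\ge3$ we make no claim about that weaker property. Third, we have not studied the spectrum of the Schrödinger operator with these potentials, so the question in [6] about broken PT symmetry is still open.
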